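\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title[Optimal Regularity of Periodic Orbits]{Optimal Regularity in Time
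and in Parameters of Periodic Orbits in State-Dependent Delay Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nondegenerate periodic orbits of analytic state-dependent
delay equations, in particular those that persist from an ODE. We show
that their derivatives of order $n$, jointly in time and parameters,
are at most $\exp(\frac12\chi n^2+o(n^2))$, where $\chi$ is the largest
Lyapunov exponent of the circle maps induced by the delays. The range
of parameters does not depend on $n$.

For equations with one delay, the constant $\chi/2$ is attained
generically. For an open and dense set of analytic perturbations of an
ODE, the persistent orbit is not analytic, and belongs to no Gevrey
class, either in time or in the parameters. This proves a conjecture of
Yang, Gimeno and de la Llave. In contrast, the orbit is analytic
whenever its delay map is a diffeomorphism with Diophantine rotation
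number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we determine how regular the periodic orbits of analytic
state-dependent delay equations (SDDEs) are, as functions of time and
of parameters.

The starting point is the main result of Yang, Gimeno and de la Llave
\cite[Theorems 4.5 and 4.6]{YGL}. It says that a nondegenerate periodic
orbit of an ODE survives a functional perturbation of size
$\ep<\ep_0(\ell)$, and that the new orbit is $C^{\ell+\mathrm{Lip}}$
jointly in the angle and the parameters. For SDDEs with analytic data,
they conjecture that the orbit can fail to be analytic
\cite[Remark 6.5]{YGL}.

For SDDEs, we replace $C^{\ell+\mathrm{Lip}}$ by the optimal class. If
$x(t)=K(\omega t)$ is periodic and the delay is $r(x(t))$, then the
delayed argument defines a circle map
$\eta(\theta)=\theta-\omega r(K(\theta))$. Let $\chi\ge0$ be the
exponential growth rate of the derivatives of its iterates. We prove
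that
\[
\limsup_{n\to\infty}\frac{\log\|K^{(n)}\|}{n^2}\le\frac\chi2
\]
always holds, and that the same bound holds for all mixed derivatives
in the angle and the parameters. For a generic analytic equation the
limit exists and equals $\chi/2$. For a generic perturbation of an ODE
we have $\chi>0$, so the conjectured failure of analyticity is the
typical behavior.

The word ``generic'' cannot be replaced by ``almost every''. If $\eta$
is a diffeomorphism with Diophantine rotation number, we prove that $K$
is analytic, and that the same is true for a set of nearby parameters
of positive measure.

The main theorems do not require the equation to be close to an ODE.
The upper bound allows several delays, distributed delays, small
delays and implicitly defined delays.

\subsection{Backgrounds on Analyticity in Delay Equations}
For constant delays, periodic solutions of analytic equations are
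analytic \cite{Nus}. The same holds for threshold delays \cite{Kri}.

Mallet-Paret and Nussbaum \cite{MPN14,MPN19} discovered that this can
fail for a prescribed variable delay, and that the dynamics of the
delayed argument decides the matter. For scalar linear equations, at an
expanding fixed point with multiplier $\lambda$, they identify an
obstruction to analyticity which is the coefficient of
$\lambda^{n(n-1)/2}$ in the $n$-th derivative. They also prove
analyticity for prescribed delays with Diophantine (more generally,
Herman) rotation number. Both ideas are essential here. Growth of the
type $\lambda^{n^2/2}$ is familiar from the pantograph equation
\cite{KM}.

State-dependent delays are not treated in \cite{MPN14}. One can make a
prescribed periodic delay state-dependent by adjoining an oscillator,
but this only gives skew products. In a general SDDE the map $\eta$ is
an unknown, it is no more regular than the solution, and it moves when
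the equation is perturbed.

\subsection{Related Results in the Literature}
Sieber \cite{Sie} reduces the periodic problem for a large class of
SDDEs to smooth finite-dimensional equations. This gives dependence on
parameters of any finite order, and Albers and Seifert \cite{AS} obtain
smooth dependence on a small constant delay. We therefore do not regard
the qualitative $C^\infty$ statement in Theorem~\ref{thm:upper} as new.
The recent computer-assisted proofs in \cite{BBCCL} work in $C^1$, as
our existence proof does, and reach $C^\infty$ in time by bootstrap.
These works do not address the growth of the derivatives.

He and de la Llave \cite{HL} use KAM theory to construct analytic
quasi-periodic solutions of forced SDDEs for a set of parameters of
positive measure. As they do, we treat the conjugacy of the delay map
to a rotation as an unknown. Theorem~\ref{thm:analytic} is a regularity
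statement for a given orbit.

The preprint \cite{Hu} announces analyticity of bounded solutions under
a condition that makes the delayed argument increasing.
Corollary~\ref{cor:ode} applies in particular to delays close to a
constant, so it shows that such monotonicity is not sufficient. We use
nothing from \cite{Hu}.

\subsection{Organization of the Paper}
Sections \ref{sec:form} and \ref{sec:para} set up the equations and
define $\chi$. The results are stated in Section~\ref{sec:main}.
Section~\ref{sec:upper} proves the upper bound, Section~\ref{sec:lower}
its optimality, and Section~\ref{sec:kam} the result on analytic
orbits. Section~\ref{sec:ode} treats perturbations of ODEs. The
appendices contain estimates on compositions and two facts about circle
maps.

\section{Formulation of the Problem}\label{sec:form}

We consider
\begin{equation}\label{fde}
\dot x(t)=F(x(t),y(t),\mu),\qquad
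y(t)=\int_S d\nu(s)\,x\big(t-r(s,x(t),y(t),\mu)\big).
\end{equation}
Here $x\in\R^d$, $y\in\R^{d'}$, and $\mu$ is a finite-dimensional
parameter. The set $S$ is a compact metric space, and $\nu$ is a finite
Borel measure on $S$ with values in the $d'\times d$ matrices. The
delays $r$ may have either sign.

The data are \emph{smooth} if $F$ is $C^\infty$ and all derivatives of
$r$ in $(x,y,\mu)$ are jointly continuous. They are \emph{analytic} if,
in addition, $F$ and $r$ extend continuously to a complex neighborhood
independent of $s$, holomorphically in $(x,y,\mu)$.

A finite $S$ gives discrete delays, and $r=-s$ gives distributed
delays. Dependence of $r$ on $y$ gives nested and implicit delays. The
optimality results concern the basic case
\begin{equation}\label{sdde}
\dot x(t)=F\big(x(t),x(t-r(x(t)))\big).
\end{equation}
For \eqref{sdde}, fix a bounded open set $\Omega\subset\C^d$, invariant
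under conjugation. Let $\cX$ be the real Banach space, with the sup
norm, of pairs $\xi=(F,r)$ of bounded holomorphic maps
$F\colon\Omega^2\to\C^d$ and $r\colon\Omega\to\C$ that are real at real
points. It contains all pairs of real polynomials.

\section{Parameterization Method}\label{sec:para}

Let $\T=\R/\Z$, and let $\|\cdot\|$ be the sup norm on $\T$ unless
stated otherwise. A \emph{periodic orbit} of \eqref{fde} is a triple
$(K,Y,\om)\in C^1(\T)\times C^0(\T)\times(0,\infty)$, with $K$
nonconstant, such that
\begin{equation}\label{inv}
\begin{gathered}
\om K'=F(K,Y,\mu),\qquad Y=\int_S d\nu(s)\,K\circ\eta_s,\\
\eta_s(\theta)=\theta-\om\,r(s,K(\theta),Y(\theta),\mu).
\end{gathered}
\end{equation}
Then $x(t)=K(\om t)$, $y(t)=Y(\om t)$ solve \eqref{fde}. We call the
$\eta_s$ the \emph{delay maps}. They are lifts of circle maps of degree
one, and need not be invertible. For \eqref{sdde} there is one delay
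map $\eta$, and $Y=K\circ\eta$.

The linearization of \eqref{inv} sends a variation $(v,u,\sigma)$ of
$(K,Y,\om)$ to
\begin{equation}\label{lin}
\Big(\om v'+\sigma K'-F_xv-F_yu,\quad
u-\int_S d\nu(s)\big[v\circ\eta_s+(K'\circ\eta_s)\zeta_s\big]\Big),
\end{equation}
where $\zeta_s=-\sigma r-\om(r_xv+r_yu)$. The coefficient of $u$ in the
second component is
\[
J(\theta)=I+\om\int_S d\nu(s)\,K'(\eta_s(\theta))\,
r_y(s,K(\theta),Y(\theta),\mu).
\]
If $J$ is invertible everywhere and the data are smooth, then $K$ and
$Y$ are $C^\infty$; see Section~\ref{sec:pers}. We then define
\begin{equation}\label{chi}
\chi=\lim_{m\to\infty}\frac1m\log\sup_{s_1,\dots,s_m\in S}
\|(\eta_{s_m}\circ\cdots\circ\eta_{s_1})'\|.
\end{equation}
By submultiplicativity the limit exists and is an infimum. Hence $\chi$
is upper semicontinuous with respect to the delay maps in $C^1$. Since
the maps have degree one, $\chi\ge0$.

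\section{Main Results}\label{sec:main}

\subsection{Assumptions}
A periodic orbit is \emph{nondegenerate} if:
\begin{enumerate}
\item[(N1)] $J(\theta)$ is invertible for every $\theta$;
\item[(N2)] the kernel of \eqref{lin} is spanned by $(K',Y',0)$.
\end{enumerate}
Condition (N1) is automatic when $r$ does not depend on $y$. For an ODE,
(N2) follows from the hypothesis used in \cite{YGL}, that $1$ is an
algebraically simple Floquet multiplier.

To continue an orbit $K_0$, we fix a bounded linear functional $\Theta$
on $C^0(\T)$ with $\Theta(K_0')\ne0$, and impose the phase condition
$\Theta(K-K_0)=0$.

For \eqref{sdde}, put $\Gamma=(K,K\circ\eta)\colon\T\to\R^{2d}$. One
statement below uses:
\begin{enumerate}
\item[(E)] $\Gamma$ is an embedding, and either $K$ is an embedding or
$Dr(K(\theta))\neq0$ for all $\theta$.
\end{enumerate}
This holds automatically near an orbit of an ODE. The second
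alternative allows scalar equations.

An analytic curve $\ga\mapsto\xi_\ga\in\cX$ is a \emph{transversal
family} through $\xi_0$ if, for the continued orbit,
$\partial_\ga\eta$ vanishes nowhere on $\T$ at $\ga=0$.

\subsection{Main Theorems}

\begin{theorem}[Persistence and Dependence on Parameters]\label{thm:upper}
Assume that \eqref{fde} has smooth data and a nondegenerate periodic
orbit at $\mu_0$. On a neighborhood $V$ of $\mu_0$, this orbit continues
to a family of nondegenerate periodic orbits which satisfies the phase
condition and is $C^\infty$ on $\T\times V$. Every nearby periodic orbit
is a translate of a member of the family.

Assume that the data are analytic. Then for every $\mu_1\in V$ and every
$c>\chi(\mu_1)/2$ there are a neighborhood $V_1$ of $\mu_1$ and a
constant $C$ such that
\begin{equation}\label{upper}
|\partial^\bj K(\theta,\mu)|+|\partial^\bj\om(\mu)|\le Ce^{c|\bj|^2}
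\qquad\text{on }\T\times V_1
\end{equation}
for all multi-indices $\bj$ in the variables $(\theta,\mu)$.
\end{theorem}

In the next two theorems, $\cO\subset\cX$ is an open set on which
\eqref{sdde} has a nondegenerate periodic orbit
$(K,\om)\in C^1\times\R$ that depends continuously on $\xi$ and takes
values in $\Omega$. We put $\cO^+=\{\xi\in\cO:\chi>0\}$.

\begin{theorem}[Optimality]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\cO^+$ is open. It has an open and dense subset on
which $\liminf n^{-2}\log\|K^{(n)}\|>0$. There, $K$ belongs to no Gevrey
class, and in particular is not analytic.
\item[(b)] For $\xi$ in a residual subset of $\cO$,
\[
\lim_{n\to\infty}\frac{\log\|K^{(n)}\|}{n^2}=\frac\chi2 .
\]
\item[(c)] If {\rm(E)} holds throughout $\cO$, then $\cO^+$ is dense in
$\cO$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality in the Parameter]\label{thm:param}
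The sets in Theorem~\ref{thm:lower} can be chosen so that the following
holds. Take a transversal family through $\xi_0\in\cO^+$ and a small
compact interval $I$ centered at $0$. Then
\[
\limsup_{n\to\infty}\frac1{n^2}\log\sup_{\ga\in I}
\big(\|\partial_\ga^nK\|+|\partial_\ga^n\om|\big)
\]
is positive if $\xi_0$ is in the set of {\rm(a)}, and is at least
$\chi(\xi_0)/2$ if $\xi_0$ is in the set of {\rm(b)}.
\end{theorem}

A number $\alpha$ is \emph{Diophantine} if
$|k\alpha-j|\ge\varkappa|k|^{-\tau}$ for some $\varkappa,\tau>0$ and all
integers $j$ and $k\ne0$.

\begin{theorem}[Analytic Orbits]\label{thm:analytic}
Let $\xi\in\cX$ have a nondegenerate periodic orbit for which $\Gamma$
is an embedding. Assume that $\eta$ is a diffeomorphism with Diophantine
rotation number. Then $K$ is analytic. Moreover, in any transversal
family through $\xi$, the parameters with an analytic orbit include a
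set of positive measure in every neighborhood of $0$.
\end{theorem}

For perturbations of ODEs, these theorems give the following.

\begin{corollary}\label{cor:ode}
Let $f$ be bounded and holomorphic on $\Omega$, and real at real points.
Let $\dot x=f(x)$ have a periodic orbit in $\Omega$, taken with its
minimal period, for which $1$ is an algebraically simple Floquet
multiplier.
\begin{enumerate}
\item[(a)] Consider \eqref{fde} with $F=f(x)+\ep P(x,y,\ga)$ and
$r=r(s,x,\ga)$, where the data are analytic and $\ga$ ranges over a
compact set. There is one $\ep_0>0$ such that, for $|\ep|<\ep_0$, the
persistent orbit is $C^\infty$ in $(\theta,\ep,\ga)$ and satisfies
\eqref{upper} with $\mu=(\ep,\ga)$. The same holds for the small delay
equation $\dot x=f(y)$, $y(t)=x(t-\ep r(x(t),y(t),\ga))$, and there
$\chi=O(\ep)$.
\item[(b)] Consider
\[
\dot x(t)=f(x(t))+\ep P\big(x(t),x(t-r(x(t)))\big),
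\]
with $(P,r)$ in an open ball $\mathcal B\subset\cX$. There is
$\ep_0>0$ such that the following holds for each $0<|\ep|<\ep_0$. For
an open and dense set of $(P,r)\in\mathcal B$, the persistent orbit
belongs to no Gevrey class. For a residual set,
$n^{-2}\log\|K^{(n)}\|\to\chi/2>0$. The family obtained by replacing $r$
with $r+\ga$ is transversal, so Theorem~\ref{thm:param} applies to it.
\item[(c)] For a residual set of $(P,r)\in\mathcal B$, the orbit belongs
to no Gevrey class for all $\ep$ in an open and dense subset of
$(-\ep_0,\ep_0)$.
\end{enumerate}
\end{corollary}

\subsection{Some Comments on the Theorems}

\begin{remark}
If $\chi>0$, the Fourier coefficients of $K$ satisfy
\[
\limsup_{|k|\to\infty}\frac{\log|\widehat K_k|}{(\log|k|)^2}
\le-\frac1{2\chi},
\]
with equality on the set of Theorem~\ref{thm:lower}(b). For the
inequality, use $|\widehat K_k|\le|k|^{-n}\|K^{(n)}\|$ with $n$ the
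integer part of $\chi^{-1}\log|k|$. For the equality, note that
$|\widehat K_k|\le C\exp(-(\log|k|)^2/2\chi')$ implies
$\|K^{(n)}\|\le C(2\pi)^n\exp(\chi'(n+2)^2/2)$.
\end{remark}

\begin{remark}
We do not treat the abstract functionals or the PDEs of \cite{YGL}. Two
further questions are left open. We prove generic equality in
\eqref{upper} only for one delay. We also do not decide whether $K$ is
analytic when $\eta$ is a diffeomorphism with Liouville rotation number;
for prescribed delays this is asked in \cite{MPN14}.
\end{remark}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Persistence}\label{sec:pers}
Composition $(K,\eta)\mapsto K\circ\eta$ is a $C^1$ map from
$C^1\times C^0$ to $C^0$. Hence \eqref{inv}, together with the phase
condition, is a $C^1$ equation for
$Z=(K,Y,\om)\in C^1\times C^0\times\R$ with values in
$C^0\times C^0\times\R$. Its derivative $\cL$ consists of \eqref{lin}
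and $\Theta(v)$.

By (N1), $\cL$ is a compact perturbation of the isomorphism
\[
(v,u,\sigma)\mapsto(\om v'+v-F_yu,\ Ju,\ \sigma).
\]
By (N2) it is injective, so it is invertible. The implicit function
theorem gives a locally unique $C^1$ family $Z(\mu)$. Since
$\Theta(K_0')\ne0$, every nearby orbit has a translate that satisfies
the phase condition.

If $K\in C^j$, then (N1) and the finite-dimensional implicit function
theorem give $Y\in C^j$, and so $K\in C^{j+1}$. The bounds are locally
uniform in $\mu$. Thus $Z(\mu)$ is locally bounded in every $C^j$, and
hence continuous with values in $C^\infty$. The same bootstrap shows
that $\cL^{-1}$ is bounded on every $C^j$, locally uniformly in $\mu$.
Invertibility of $\cL$ gives (N2) along the family.

Suppose that $\cL(\mu)X(\mu)=g(\mu)$, and that $g$, the delay maps and
the coefficients of $\cL$ are $C^j$ in $\mu$ with values in $C^\infty$.
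We claim that so is $X$. For $j=0$, this follows from local boundedness
in $C^\infty$ and continuity in $C^0$. For $j\ge1$, difference quotients
give $\cL\,\partial_\mu X=\partial_\mu g-(\partial_\mu\cL)X$, and the
claim follows by induction.

Apply the claim to the equation satisfied by $X=\partial_\mu Z$. It
shows that if $Z$ is $C^j$ with values in $C^\infty$, then it is
$C^{j+1}$. This proves the first part of the theorem.

The argument up to continuity in $C^\infty$ applies without change to
\eqref{sdde} with the parameter $\xi\in\cX$.

\subsection{An Adapted Angle}
Assume now that the data are analytic. Choose
\[
e^{\chi(\mu_1)}<\Lambda_0<\Lambda<q<e^{2c},\qquad\Lambda-\Lambda_0\le1.
\]
At $\mu_1$, let
$D_j(\theta)=\sup|(\eta_{s_j}\circ\dots\circ\eta_{s_1})'(\theta)|$ and
$D_0=1$. Then $(D_j\circ\eta_s)|\eta_s'|\le D_{j+1}$. Take $m$ with
$D_m\le\Lambda_0^m$. The continuous positive function
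$p=\sum_{j<m}\Lambda_0^{-j}D_j$ satisfies
$(p\circ\eta_s)|\eta_s'|\le\Lambda_0p$.

Approximate $p$ by a positive trigonometric polynomial, normalize its
mean to $1$, and use its primitive as a new angle. Then rescale $\mu$
linearly. In the new variables, on a compact neighborhood $V_1$ of
$\mu_1$,
\begin{equation}\label{adapted}
\|\partial_\theta\eta_s\|+\sum_i\|\partial_{\mu_i}\eta_s\|\le\Lambda,
\qquad\sum_i\|\partial_{\mu_i}\eta_s\|\le1.
\end{equation}
These analytic changes of variables affect bounds on derivatives of
order $n$ only by factors $e^{O(n\log n)}$.

Write $z=(\theta,\mu)$ and $W=(K,\om)$, and extend $\nu$ by a zero
column. The equations become
\begin{equation}\label{system}
\begin{gathered}
\partial_\theta W=\Phi(z,W,Y),\qquad Y=\int_Sd\nu(s)\,W\circ H_s,\\
H_s=(\eta_s,\mu),\qquad\eta_s=\Psi_s(z,W,Y).
\end{gathered}
\end{equation}
The maps $\Phi$ and $\Psi_s$ are analytic, uniformly in $s$, and the
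last component of $\Phi$ is zero. The linearization of \eqref{system},
with the phase condition, is equivalent to $\cL$.

\subsection{Propagated Bounds}
Fix $\mu\in V_1$. We use the notation of Appendix~\ref{app:comp}:
\begin{gather*}
u_\bj=\frac{\partial^\bj u}{\bj!},\qquad
[u]_n=\sum_{|\bj|=n}\|u_\bj\|,\\
w_n=R^{n-1}q^{n(n-1)/2},\qquad e_n=n(\Lambda/q)^nw_n.
\end{gather*}
We show that, for a suitable $R\ge1$,
\begin{equation}\label{induct}
[W]_n\le w_n,\qquad[Y]_n\le\Lambda^nw_n\qquad(n\ge2).
\end{equation}
Assume this for the orders $2,\dots,n-1$. The constants below are
independent of $n$, $R$ and $\mu$. We write $O(e_n)$ for terms indexed
by $|\bj|=n$ whose norms add up to at most $Ce_n$.

By Lemma~\ref{lem:comp}(a), the functions $\Phi(z,W,Y)$ and $\eta_s$
satisfy $[\,\cdot\,]_k\le C\Lambda^kw_k$ for $k<n$. For $|\bj|=n$, their
coefficients equal the terms linear in $(W_\bj,Y_\bj)$, up to $O(e_n)$.
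By \eqref{adapted} we have $[H_s]_1\le\Lambda$, so
Lemma~\ref{lem:comp}(b) gives
\begin{equation}\label{compW}
(W\circ H_s)_\bj=(\partial_\theta W\circ H_s)
\big(D_W\Psi_s\,W_\bj+D_Y\Psi_s\,Y_\bj\big)+T_\bj+O(e_n).
\end{equation}
Here $T$ is the homogeneous Taylor polynomial of degree $n$ of $W$ at
$H_s$, composed with $DH_s$. It satisfies $[T]_n\le\Lambda^n[W]_n$.

\emph{Coefficients of $W$ with a $\theta$-derivative.} By the first
equation of \eqref{system}, their total contribution to $[W]_n$ is at
most
\[
[\Phi(z,W,Y)]_{n-1}\le C\Lambda^{n-1}w_{n-1}\le Ce_n.
\]

\emph{Coefficients of $W$ with only $\mu$-derivatives.} For such $\bj$,
the difference $T_\bj-W_\bj\circ H_s$ involves only the coefficients
just estimated, multiplied by powers of $\partial_\mu\eta_s$. By the
second inequality in \eqref{adapted}, this difference is $O(e_n)$.
Therefore $(W_\bj,Y_\bj)$ solves the linearization of \eqref{system}
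with right-hand side $O(e_n)$, and it satisfies the homogeneous phase
condition. Since $\cL^{-1}$ is bounded, $W_\bj=O(e_n)$. Altogether,
$[W]_n\le Ce_n$.

\emph{Coefficients of $Y$.} Insert \eqref{compW} in the second equation
of \eqref{system}. The matrix multiplying $Y_\bj$ is $J$. By (N1),
\[
[Y]_n\le C\Lambda^n[W]_n+Ce_n\le C\Lambda^ne_n.
\]

Since $\Lambda<q$, there is $N$, independent of $R$, with $Ce_n\le w_n$
for $n\ge N$. So \eqref{induct} propagates from order $N$ on. We choose
$R$ so large that it holds for $2\le n<N$ on $V_1$. It follows that
$\|\partial^\bj W\|\le n!\,R^nq^{n^2/2}$ for $|\bj|=n\ge2$. As
$q<e^{2c}$, this proves \eqref{upper}.\qed

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:param}}
\label{sec:lower}

The conclusions of Theorem~\ref{thm:lower} are invariant under
translation of $\theta$. So, when perturbing an equation $\xi_0$ with
orbit $K_0$, we may use the phase condition given by
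$\Theta(v)=\int\langle K_0',v\rangle$.

Let $v,\sigma,\zeta$ be the derivatives of $K,\om,\eta$ in a direction
$(G,\rho)\in\cX$. They are determined by $\Theta(v)=0$ and
\begin{equation}\label{var}
\begin{aligned}
&\om v'+\sigma K'-F_xv-F_y\big(v\circ\eta+(K'\circ\eta)\zeta\big)
=G\circ\Gamma,\\
&\zeta=-\sigma r(K)-\om Dr(K)v-\om\rho(K).
\end{aligned}
\end{equation}
These equations can be solved for any smooth $(G,\rho)$, and for every
$j\ge0$,
\begin{equation}\label{varbound}
\|v\|_{C^{j+1}}+|\sigma|\le
C_j\big(\|G\circ\Gamma\|_{C^j}+\|\rho\circ K\|_{C^j}\big).
\end{equation}

A \emph{cycle} is a periodic orbit $(\theta_i)_{i\in\Z/p}$ of $\eta$ on
$\T$, with minimal period $p$. We put
\[
Q=\Big|\prod_i\eta'(\theta_i)\Big|^{1/p},\qquad
B_i=F_y(K(\theta_i),K(\theta_{i+1})).
\]
The cycle is \emph{expanding} if $Q>1$. It then continues to nearby
equations, and $\log Q\le\chi$. An expanding cycle is \emph{admissible}
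if all the $B_i$ are invertible. An admissible cycle is \emph{singular}
if
\[
\lim_{n\to\infty}n^{-2}\log\max_i|K^{(n)}(\theta_i)|=\tfrac12\log Q.
\]
The main task is to show that being singular is open and dense.

\subsection{A Dichotomy at an Admissible Cycle}

\begin{proposition}\label{prop:dich}
Let $\xi_0$ have an admissible cycle, and let $1<q<Q(\xi_0)$. There are
a neighborhood $\cV$ of $\xi_0$ and a constant $C$ with the following
properties. The set of $\xi\in\cV$ for which the continued cycle is
singular is open. For every other $\xi\in\cV$,
\begin{equation}\label{regular}
\max_i|K^{(n)}(\theta_i)|\le C^n\,n!\,q^{n^2/2}\qquad(n\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $c_i>0$, continuous in $\xi$, with
$|\eta'(\theta_i)|c_i/c_{i+1}=Q$. Define
\[
y_i(t)=K(\theta_i+c_it),\qquad
H_i(t)=\frac{\eta(\theta_i+c_it)-\eta(\theta_i)}{c_{i+1}}=\pm Qt+O(t^2).
\]
Then $(\om/c_i)\,y_i'=F(y_i,y_{i+1}\circ H_i)$. Let $y_{i,n}$ be the
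Taylor coefficients at $0$, and let $a_n=\max_i|y_{i,n}|$.

Let $R_n$ be the smallest $R\ge1$ such that $a_k\le w_k(R)$ for
$2\le k\le n$, where $w_k(R)=R^{k-1}q^{k(k-1)/2}$. Call $n\ge3$ a
\emph{record} if $R_n>R_{n-1}$. At a record, $a_n=w_n(R_n)$. All
constants below are uniform on a small neighborhood $\cV$, on which
$Q/q$ stays away from $1$.

We apply Lemma~\ref{lem:comp} three times, with $R=R_n$. Part (a) with
$\Lambda=1$, applied to $r(y_i)$, gives $|H_{i,k}|\le Cw_k$ for
$k\le n$. Part (b) with $\Lambda=Q$ then gives
\[
(y_{i+1}\circ H_i)_k=(\pm Q)^ky_{i+1,k}+O\big(k(Q/q)^kw_k\big)
\qquad(k\le n).
\]
Finally, part (a) with $\Lambda=Q$, applied to $F$, gives
\begin{equation}\label{rec}
\frac\om{c_i}(n+1)\,y_{i,n+1}=(\pm Q)^nB_i\,y_{i+1,n}
+O\big(nq^{-n}Q^nw_n(R_n)\big).
\end{equation}

In particular $a_{n+1}\le CQ^nw_n(R_n)$. So either $R_{n+1}=R_n$, or
$R_{n+1}^n\le C(Q/q)^nR_n^{n-1}$. By induction, for a suitable
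$C_1\ge C$,
\begin{equation}\label{Rn}
R_n\le C_1(Q/q)^{n/2}.
\end{equation}

Since the $B_i$ are invertible, \eqref{rec} shows that there are $N$ and
$c_*>0$ such that every record $n\ge N$ satisfies
\begin{equation}\label{ratio}
\frac{c_*Q^n}{n+1}\,a_n\le a_{n+1}\le CQ^na_n.
\end{equation}
By \eqref{Rn}, after increasing $N$, the left side is larger than
$R_nq^na_n=w_{n+1}(R_n)$. So $n+1$ is a record too.

Thus, if there is one record $n\ge N$, then \eqref{ratio} holds from
that point on. This gives $\log a_n=\frac12n^2\log Q+O(n\log n)$, and
the cycle is singular. The existence of such a record is an open
condition, since each $R_n$ is continuous in $\xi$. If there is none,
then $R_n\le R_N$ for all $n$. In that case \eqref{regular} holds, and
the cycle is not singular.
\end{proof}

\subsection{Density of Singular Cycles}

\begin{proposition}\label{prop:dense}
An admissible cycle can be made singular by an arbitrarily small
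perturbation in $\cX$.
\end{proposition}

\begin{proof}
Suppose that the cycle is not singular for any equation near $\xi_0$.
We will obtain a relation between the Taylor series of $G$ at the cycle
and finitely many derivatives of $v$, and then show that it cannot hold
for all $G$.

Let $\cC$ be the class of formal series $\sum u_nt^n$ with
$\log^+|u_n|=o(n^2)$. It is closed under products, differentiation and
composition; see Appendix~\ref{app:comp}. It is also closed under
reciprocals and, by the Lagrange formula, under compositional inverses,
when these exist.

\emph{Step 1: the Taylor series of $K$ and $v$ are in $\cC$.} For $K$,
this follows from \eqref{regular}, because $q>1$ is arbitrary.

Take a direction $(G,0)\in\cX$. Along the line $\xi_0+s(G,0)$, put
$f_n(s)=\partial_\theta^nK(\theta_i(s),s)$. Given $\delta>0$,
Proposition~\ref{prop:dich} gives $|f_n|\le Ce^{\delta n^2}$ on an
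interval around $s=0$. Theorem~\ref{thm:upper} gives
$|f_n^{(j)}|\le C_je^{c(n+j)^2}$, with $c$ independent of $j$ and
$\delta$. By the interpolation inequality \eqref{interp},
\[
\limsup_n n^{-2}\log|f_n'(0)|\le\delta+c/j.
\]
Here $\delta$ and $j$ are arbitrary, and
$f_n'(0)=v^{(n)}(\theta_i)+K^{(n+1)}(\theta_i)\theta_i'(0)$. This proves
the claim for $v$.

\emph{Step 2: solving the variational equation backwards.} In the
coordinates $t$ of the previous proof, \eqref{var} reads
\begin{gather*}
v_i'=A_i(t)v_i+\widetilde B_i(t)\,v_{i+1}\circ H_i+\sigma k_i(t)+g_i(t),\\
g_i(t)=\frac{c_i}\om\,G(\Gamma(\theta_i+c_it)).
\end{gather*}
The series $A_i,\widetilde B_i,k_i,H_i$ are in $\cC$ and do not depend
on $G$, and $\widetilde B_i(0)$ is invertible. On $p$-tuples of series,
define
\[
(Sg)_{i+1}=(\widetilde B_i^{-1}g_i)\circ H_i^{-1},\qquad Tv=S(v'-Av).
\]
Then
\begin{equation}\label{back}
v=Tv-Sg-\sigma Sk.
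\end{equation}

Fix $0<2\kappa<\log Q$. Let $E$ be the Banach space of $p$-tuples of
series with norm $\|u\|_E=\sum_n|u_n|e^{-\kappa n^2}$. From now on,
$u_n\in(\R^d)^p$ denotes the coefficient of $t^n$. The space $E$
contains $\cC$, and multiplication by a series in $\cC$ is bounded on
it. Let $\Pi_m$ be the projection onto $E_m=t^mE$.

If $\psi\in\cC$ is scalar and $|\psi(0)|\le1$, then
\begin{align*}
\|t^m\psi^m\|_E&\le e^{-\kappa m^2}
\Big(\sum_j|\psi_j|e^{-\kappa j^2-2\kappa mj}\Big)^m\\
&\le e^{-\kappa m^2}(1+Ce^{-2\kappa m})^m\le C'e^{-\kappa m^2}.
\end{align*}
Let $\varphi$ be a tuple of scalar series $\varphi_i\in\cC$ with
$\varphi_i(0)=0$ and $|\varphi_i'(0)|\le1$. Applying the last estimate
to $\psi=Q\,(\varphi_i\circ H_i^{-1})/t$, we get
\begin{equation}\label{Sest}
\|S(\varphi^ma)\|_E\le C_\varphi\,Q^{-m}e^{-\kappa m^2}|a|
\qquad\text{for }a\in(\R^d)^p.
\end{equation}
The case $\varphi_i=t$ shows that $S$ is bounded, and that
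\[
\|T(t^ma)\|_E\le C(m+1)e^{2\kappa m}Q^{-m}\,\|t^ma\|_E.
\]
So $T$ is bounded, and we can fix $N\ge1$ such that $\Pi_NT$ has norm at
most $1/2$ on $E_N$.

Let $\lambda(h)$ be the coefficient of $t^N$ in
$(I-\Pi_NT)^{-1}\Pi_Nh$. This is a bounded linear map on $E$. By Step 1
we have $v\in E$, so \eqref{back} gives
\[
|\lambda(Sg)|\le C\big(|v_0|+\dots+|v_N|+|\sigma|\big).
\]
By \eqref{varbound}, for every real entire function $G=G(x)$,
\begin{equation}\label{obstr}
|\lambda(Sg)|\le C\|G\|_{C^N(\R^d)}.
\end{equation}

This inequality extends to compactly supported Gevrey functions $G$.
Indeed, convolve $G$ with Gaussians of width tending to zero. The
resulting entire functions converge to $G$ in every $C^j$, and their
derivatives are bounded by those of $G$. The corresponding series $g$
therefore converge in $E$, by dominated convergence.

\emph{Step 3: the contradiction.} Since $\eta'=1-\om Dr(K)K'$ and $Q>1$,
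we may label the cycle so that $K'(\theta_0)\ne0$. Put $x_0=K(\theta_0)$
and $I_0=\{i:K(\theta_i)=x_0\}$. Choose $b\in\R^d$ such that the series
$\varphi_i=\langle b,y_i-x_0\rangle$, $i\in I_0$, satisfy
$\max|\varphi_i'(0)|=1$. Put $\varphi_i=0$ for the other $i$.

Let $\vartheta$ be a compactly supported Gevrey function equal to $1$
near $0$, and fix $a_*\in\R^d\setminus\{0\}$. For $M>N$, take
\[
G(x)=\langle b,x-x_0\rangle^M\,\vartheta\big((x-x_0)/\delta\big)\,a_*.
\]
For small $\delta$ we have $g=\varphi^Ma$, with $a_i=(c_i/\om)a_*$. This
does not depend on $\delta$, while $\|G\|_{C^N}=O(\delta^{M-N})$. So
\eqref{obstr} gives $\lambda(Sg)=0$.

Let $u=(I-\Pi_NT)^{-1}Sg\in E_N$. Then $u_N=0$ and
$\|u\|_E\le2\|Sg\|_E$. Let $D_n$ be the invertible linear map defined by
$S(t^na)=t^nD_na+O(t^{n+1})$. If $u\in E_{n+1}$, then the coefficient of
$t^n$ in $u-\Pi_NTu=Sg$ reads
\[
-(n+1)D_nu_{n+1}=(Sg)_n.
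\]
Taking $n=N,\dots,M$ in turn, we find $u_{N+1}=\dots=u_M=0$ and
$u_{M+1}=-g_M/(M+1)$. By the choice of $b$, $|g_M|$ is bounded below
independently of $M$. Hence, by \eqref{Sest},
\[
\frac{e^{-\kappa(M+1)^2}}{M+1}\le C\|u\|_E\le C'Q^{-M}e^{-\kappa M^2}.
\]
Since $2\kappa<\log Q$, this is false for large $M$.
\end{proof}

\subsection{Producing Admissible Cycles}

\begin{lemma}\label{lem:adm}
An expanding cycle can be made admissible by an arbitrarily small
perturbation in $\cX$.
\end{lemma}

\begin{proof}
Otherwise there is an open set on which the cycle is not admissible.
Take a point of it where $\sum_i\operatorname{rank}B_i$ is maximal. All
the ranks are constant near this point. Say $B_0$ is not invertible, and
choose unit vectors $a\in\ker B_0$ and $a^*\perp\operatorname{Range}B_0$.
Constancy of the rank implies $\langle a^*,\dot B_0a\rangle=0$ for the
derivative $\dot B_0$ in any direction.

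In a direction $(G,0)$, \eqref{varbound} bounds $v$, $\sigma$ and
$\zeta$ by $C\|G\circ\Gamma\|$. As the cycle is expanding, the same
bound holds for the velocities of the $\theta_i$. So
\[
\dot B_0=G_y(\Gamma(\theta_0))+O(\|G\circ\Gamma\|).
\]
Let $G$ be a polynomial which, on a large ball, is $C^1$-close to
\[
\langle a,y-K(\theta_1)\rangle\,
\vartheta\big((y-K(\theta_1))/\delta\big)\,a^*.
\]
For small $\delta$, $\langle a^*,\dot B_0a\rangle$ is close to $1$. This
is a contradiction.
\end{proof}

\begin{lemma}\label{lem:control}
If $\Gamma$ is an embedding, there is a direction in $\cX$ with
$\zeta>0$. If {\rm(E)} holds, the values of $\zeta$ and $\zeta'$ at any
finite set of points can be prescribed.
\end{lemma}

\begin{proof}
Take smooth $\rho$ and $v$ with $\Theta(v)=0$. Since $\Gamma$ is an
embedding, there is a smooth $G$ for which $v$ and $\sigma=0$ solve
\eqref{var}. Then $\zeta=-\om(\rho(K)+Dr(K)v)$.

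The choice $\rho=-1$, $v=0$ gives $\zeta>0$. If $K$ is an embedding, we
prescribe $1$-jets by choosing $\rho$. If $Dr(K)$ does not vanish, we do
it by choosing $v$, and adjust $v$ away from the given points to get
$\Theta(v)=0$.

By \eqref{varbound}, $\zeta\in C^1$ depends continuously on
$(G,\rho)\in C^1$. Positivity, and surjectivity onto a
finite-dimensional space, therefore survive when $(G,\rho)$ is
approximated by polynomials.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:lower}}
By Lemma~\ref{lem:closing}, $\chi>0$ if and only if there is an
expanding cycle. So $\cO^+$ is open.

For $\delta>0$, let $\cG_\delta$ be the set of $\xi\in\cO^+$ having a
singular cycle with $\log Q>\chi-\delta$. It is open, by
Proposition~\ref{prop:dich} and the upper semicontinuity of $\chi$. It
is dense in $\cO^+$, by Lemma~\ref{lem:closing}, Lemma~\ref{lem:adm} and
Proposition~\ref{prop:dense}. The set $\cG_1$ has the property in (a).

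On $\bigcap_k\cG_{1/k}$ we have
$\liminf n^{-2}\log\|K^{(n)}\|\ge\chi/2$. The same is true where
$\chi=0$, because a nonzero Fourier coefficient of $K$ bounds
$\|K^{(n)}\|$ from below. The union of these two sets is residual in
$\cO$. With \eqref{upper}, this proves (b).

Assume (E). By Lemmas \ref{lem:control} and \ref{lem:periodic}, a small
perturbation gives $\eta$ a periodic point. So a periodic function
$\eta^m(\theta)-\theta-j$, with $j\in\Z$, has a zero. Its derivative
cannot be negative at all of its zeros, so there is a cycle with
$Q\ge1$.

By Lemma~\ref{lem:control}, the map
$\xi\mapsto(\eta(\theta_i),\eta'(\theta_i))_i$, with the points
$\theta_i$ held fixed, is a submersion on a suitable finite-dimensional
affine subspace. We can therefore increase $|\eta'(\theta_0)|$ slightly
and keep all the other entries fixed. The cycle becomes expanding, which
proves (c).\qed

\subsection{Proof of Theorem \ref{thm:param}}
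The idea is that $K$ is regular along two transverse families of curves,
as in Journ\'e's lemma \cite{Jou}. We use integration by parts.

Let $\xi_0$ have a singular cycle. It suffices to show that the limsup
in the theorem is at least $\frac12\log Q$. Suppose that it is at most
$c$, with $0<c<\frac12\log Q$.

Say that $u(\theta,\ga)$ has \emph{type $c$} if
$\sup|\partial_\ga^nu|\le C_{c'}e^{c'n^2}$ for every $c'>c$. Products,
and analytic or Gevrey functions, of functions of type $c$ have type
$c$; see Appendix~\ref{app:comp}. By assumption $K$ and $\om$ have type
$c$. So does $\partial_\theta K$: apply \eqref{interp} in $\theta$ to
$\partial_\ga^nK$, use \eqref{upper}, and let $j\to\infty$. Hence
$\eta$, $\partial_\theta\eta$ and $\partial_\ga\eta$ have type $c$.

Fix $i$. As $B_i$ is invertible, the equation
$\om\partial_\theta K=F_\ga(K,Y)$ can be solved analytically for $Y$
near $(\theta_i,0)$. So $Y=K(\eta(\theta,\ga),\ga)$ has type $c$ there.

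Let $a(\theta)$ and $b(\ga)$ be Gevrey cutoffs with small supports,
equal to $1$ near $\theta_{i+1}$ and $0$ respectively. Since
$\eta'(\theta_i)\ne0$, the Fourier transform of $abK$ has two
expressions:
\begin{align*}
\mathcal I(k,l)&=\iint K\,a(\theta)b(\ga)\,e^{-\mathrm i(k\theta+l\ga)}
\,d\theta\,d\ga\\
&=\iint Y\,a(\eta)\,|\partial_\theta\eta|\,b(\ga)\,
e^{-\mathrm i(k\eta+l\ga)}\,d\theta\,d\ga,
\end{align*}
where the second integral is over a neighborhood of $(\theta_i,0)$. By
transversality, $|\partial_\ga\eta|\ge2m_0>0$ there.

Integrate by parts $n$ times in $\ga$. Use the first expression if
$|l|\ge m_0|k|$, and the second otherwise. In the second case,
$|\partial_\ga\eta+l/k|\ge m_0$, and the reciprocal of
$\partial_\ga\eta+l/k$ has type $c$ uniformly in $l/k$. We obtain at
most $(n+1)!$ terms. Each is a product of $n+1$ derivatives of functions
of type $c$, of total order $n$. Hence, for every $c'>c$,
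\[
|\mathcal I(k,l)|\le C_{c'}e^{c'n^2}(|k|+|l|)^{-n}\qquad(n\ge0).
\]
Fourier inversion gives $|K^{(n)}(\theta_{i+1})|\le Ce^{c'(n+3)^2}$ at
$\ga=0$. This holds for every $i$, so the cycle is not singular, a
contradiction.\qed

\section{Proof of Theorem \ref{thm:analytic}}\label{sec:kam}

We construct an analytic solution of a nearby equation by a Newton
method, and then identify it with the given orbit. This way of improving
regularity is standard in KAM theory; see \cite{GL}.

By Lemma~\ref{lem:control} there is a transversal family through $\xi$.
Fix any such family $(F_\beta,r_\beta)$, oriented so that
$\zeta=\partial_\beta\eta>0$. Denote the given orbit by $(K,\om_*)$, and
the rotation number of $\eta$ by $\alpha$.

By Yoccoz's theorem \cite{Yoc}, a $C^\infty$ circle diffeomorphism with
Diophantine rotation number is $C^\infty$ conjugate to the rotation. So
there is a smooth diffeomorphism $h_*$ with $\eta\circ h_*=h_*^+$, where
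$u^+=u(\cdot+\alpha)$.

\subsection{Invariance Equations}
For $Z=(U,h,\om,\beta)$, with $U$ and $h-\mathrm{id}$ periodic, define
\[
\cE(Z)=\Big(\om\frac{U'}{h'}-F_\beta(U,U^+),\quad
h^+-h+\om r_\beta(U)\Big).
\]
The point $Z_*=(K\circ h_*,h_*,\om_*,0)$ is a smooth zero of $\cE$.
Conversely, a real zero with $h'>0$ gives a periodic orbit
$U\circ h^{-1}$, whose delay map is conjugated by $h$ to the rotation by
$\alpha$.

Write an increment as $\Delta=(U'\phi+v,\ h'\phi,\ \sigma,\ \hat\beta)$,
and put $\psi=\phi^+-\phi$. Direct differentiation gives
\begin{equation}\label{reduc}
D\cE(Z)\Delta=\phi\,\cE(Z)'+(M_1,M_2),
\end{equation}
where
\begin{align*}
M_1&=\frac{\om v'+\sigma U'}{h'}-F_xv-F_y\big(v^++(U')^+\psi\big)
-\hat\beta\,\partial_\beta F,\\
M_2&=(h')^+\psi+\om Dr\,v+\sigma r+\om\hat\beta\,\partial_\beta r.
\end{align*}
Choose a real trigonometric polynomial $p$ with
$\int\langle p,K'\circ h_*\rangle\ne0$, and set
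\[
\cM_Z(v,\psi,\sigma,\hat\beta)=
\Big(M_1,\ M_2,\ \int\psi,\ \int\langle p,v\rangle\Big).
\]

\begin{lemma}
The operator $\cM_{Z_*}\colon C^1\times C^0\times\C^2\to
C^0\times C^0\times\C^2$ is invertible.
\end{lemma}

\begin{proof}
It is a compact perturbation of an invertible triangular operator, so it
suffices to prove injectivity. For an element of the kernel, put
$\tilde v=v\circ h_*^{-1}$ and
$\tilde\zeta=((h_*')^+\psi)\circ h_*^{-1}$. The equations $M_1=M_2=0$ say
that $(\tilde v,\sigma,\tilde\zeta)$ solves \eqref{var} in the direction
$\hat\beta\,\partial_\beta(F,r)$. By (N2), for some constant $c$,
\[
\tilde v=\hat\beta\,\partial_\beta K+cK',\qquad
\sigma=\hat\beta\,\partial_\beta\om,\qquad
\tilde\zeta=\hat\beta\zeta+c(\eta'-1).
\]
The function $(\eta'\circ h_*-1)/(h_*')^+=1/h_*'-1/(h_*')^+$ has mean
zero. Hence $0=\int\psi=\hat\beta\int(\zeta\circ h_*)/(h_*')^+$, and so
$\hat\beta=0$. The last condition then gives $c=0$.
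\end{proof}

\subsection{The Iterative Step}
Let $\|\cdot\|_\varrho$ be the sup norm on the strip
$|\operatorname{Im}\theta|<\varrho$. Fix a small $\delta>0$, and let
$\varrho\le\delta$. Say that $Z$ is \emph{$\delta$-close} if it is
holomorphic on the strip, real on the real axis, and its restriction to
every horizontal line is within $\delta$ of $Z_*$ in $C^1$.

For such $Z$, the equation $\cM_Z(v,\psi,\sigma,\hat\beta)=(-\cE(Z),0,0)$
has a holomorphic solution bounded by $C\|\cE(Z)\|_\varrho$. To see
this, take $z$ in the strip and replace $\theta$ by $z+\theta$ in the
coefficients and the data. The resulting operator on the real circle is
close to a translate of $\cM_{Z_*}$, so it has a uniformly bounded
inverse. The solution $(v_z,\psi_z,\sigma_z,\hat\beta_z)$ is holomorphic
in $z$.

By uniqueness, a real shift of $z$ translates $v_z$ and $\psi_z$, and
does not change $\sigma_z$ and $\hat\beta_z$. So the last two are
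constant, and $v(z)=v_z(0)$, $\psi(z)=\psi_z(0)$ give the required
solution. It is real on the real axis, again by uniqueness.

Since $\psi$ has mean zero, Fourier series give $\phi$ with
$\phi^+-\phi=\psi$ and
$\|\phi\|_{\varrho-s}\le Cs^{-\tau-1}\|\psi\|_\varrho$. Put $a=\tau+2$.
The Cauchy estimates give
\begin{equation}\label{newton1}
\|\Delta\|_{\varrho-2s}+\|\Delta'\|_{\varrho-2s}
\le Cs^{-a}\|\cE(Z)\|_\varrho.
\end{equation}
Now $\cE$ is a holomorphic function of $(U,U^+,U',h',h^+-h,\om,\beta)$.
So, as long as $Z+\Delta$ is $\delta$-close, \eqref{reduc} and Taylor's
formula give
\begin{equation}\label{newton2}
\|\cE(Z+\Delta)\|_{\varrho-2s}\le Cs^{-2a}\|\cE(Z)\|_\varrho^2.
\end{equation}

Iterate with $s_k=2^{-k-3}\varrho$. Suppose that $Z_0$ is
$\delta/2$-close and that $\varrho^{-2a}\|\cE(Z_0)\|_\varrho$ is below a
small constant. By \eqref{newton1} and \eqref{newton2}, the iterates
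stay $\delta$-close and converge on the strip of width $\varrho/2$. The
limit $Z^\sharp$ is a zero of $\cE$, at $C^1$ distance at most
$C\varrho^{-a}\|\cE(Z_0)\|_\varrho$ from $Z_0$.

\subsection{Conclusion of the Proof}
Let $Z_0$ be the Fourier truncation of $Z_*$ at degree $N$ (for $h_*$,
truncate $h_*-\mathrm{id}$), and let $\varrho=1/N$. As $Z_*$ is smooth,
each derivative of $Z_0$ is bounded on the strip, uniformly in $N$. So
$Z_0$ is $\delta/2$-close for large $N$, and each derivative of
$\cE(Z_0)$ is uniformly bounded on the strip. On the real axis, each
derivative of $\cE(Z_0)$ is $O(N^{-m})$ for every $m$. Taylor's formula
in the imaginary direction gives $\|\cE(Z_0)\|_\varrho=O(N^{-m})$ for
every $m$.

Hence there are analytic zeros $Z^\sharp$ arbitrarily close to $Z_*$ in
$C^1$. By local uniqueness, the analytic orbit
$U^\sharp\circ(h^\sharp)^{-1}$ is a translate of $K_{\beta^\sharp}$. So
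$\eta_{\beta^\sharp}$ has rotation number $\alpha$. If
$\beta^\sharp\ne0$, monotonicity shows that all the intermediate maps
$\eta_\beta$ have this irrational rotation number. This contradicts
Lemma~\ref{lem:periodic}. Therefore $\beta^\sharp=0$, and $K$ is
analytic.

For the last assertion, let $D$ be the closed set of Diophantine numbers
with constants $(\varkappa/2,\tau+2)$. It has positive measure in every
neighborhood of $\alpha$. Indeed, within distance $\epsilon$ of
$\alpha$, only denominators $k>(\varkappa/2\epsilon)^{1/(\tau+1)}$ can
violate the condition, and they exclude a set of measure $o(\epsilon)$.

Take the analytic $Z^\sharp$ as the new $Z_*$, and replace $\alpha$ by a
nearby $\alpha'\in D$. The error is $O(|\alpha'-\alpha|)$ on a fixed
strip. The operator $\cM_Z$ is norm continuous in $\alpha'$, so the
iteration works uniformly in $\alpha'$. We obtain parameters
$\beta(\alpha')=O(|\alpha'-\alpha|)$ with analytic orbits. Their delay
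maps are conjugate to the rotation by $\alpha'$, through uniformly
bi-Lipschitz maps.

Conjugating $\eta_{\beta(\alpha'')}$ by the map that linearizes
$\eta_{\beta(\alpha')}$, we get
\[
|\alpha'-\alpha''|\le C|\beta(\alpha')-\beta(\alpha'')|.
\]
The set of these parameters is compact when $\alpha'$ ranges over the
part of $D$ in a closed interval around $\alpha$. The rotation number is
a Lipschitz map from it onto a set of positive measure, so it has
positive measure.\qed

\section{Delay Perturbations of Autonomous ODEs}\label{sec:ode}

We prove Corollary~\ref{cor:ode}. Let $(K_0,\om_0)$ be the orbit of the
ODE, and let $\mathsf M$ be its monodromy matrix at $\theta=0$.

In both equations of (a), at $\ep=0$ we have $J=I$, and $u$ is
determined by $(v,\sigma)$. The kernel of \eqref{lin} is given by the
periodic solutions of $\om_0v'+\sigma K_0'=Df(K_0)v$. These satisfy
\[
(\mathsf M-I)v(0)=(\sigma/\om_0)K_0'(0).
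\]
Since the multiplier $1$ is algebraically simple, $\sigma=0$ and $v$ is
a multiple of $K_0'$. So Theorem~\ref{thm:upper} applies at every point
$(0,\ga)$. Compactness and local uniqueness give one $\ep_0$. For small
delays, $\chi\le\log\|\eta'\|=O(\ep)$. This proves (a).

For (b), the map
\[
(K,\om)\mapsto\big(\om K'-f(K),\ \Theta(K-K_0)\big)
\]
is a local $C^1$ diffeomorphism from $C^1\times\R$ to $C^0\times\R$. The
term $\ep P(K,K\circ\eta)$ and its derivative are $O(\ep)$ near
$(K_0,\om_0)$, uniformly for $(P,r)\in\mathcal B$. So, for
$|\ep|<\ep_0$, the orbit exists, is nondegenerate, depends continuously
on $(\ep,P,r)$, and is $O(\ep)$-close to $K_0$ in $C^1$. In particular
$K$ is an embedding, and (E) holds.

For $\ep\ne0$, the map $(P,r)\mapsto(f+\ep P,r)$ is an affine
homeomorphism of $\cX$. We apply Theorem~\ref{thm:lower} to the image of
$\mathcal B$. In the direction $(G,\rho)=(0,1)$, the forcing in
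\eqref{var} has the factor $F_y=\ep P_y$. So $v$ and $\sigma$ are
$O(\ep)$, and $\zeta=-\om_0+O(\ep)$. This proves (b).

For each rational $\ep$ with $0<|\ep|<\ep_0$, the pairs $(P,r)$ with a
singular cycle form an open and dense set. Intersect these sets. For a
pair in the intersection, the set of $\ep$ with a singular cycle
contains these rationals, and is open by Proposition~\ref{prop:dich}.
This proves (c).\qed

\appendix

\section{Regularity Properties}\label{app:comp}

For a scalar power series $u$ in any number of variables, let $[u]_n$ be
the sum of the absolute values of its coefficients of degree $n$. For a
function on $\T\times V$ at fixed $\mu$, we first take the supremum of
each Taylor coefficient over $\theta$. For vectors, we take the maximum
over components. Substitution of Taylor series gives
\begin{equation}\label{faa}
[f\circ u]_n\le\sum_{m=1}^n[f]_m\sum_{\substack{k_1+\dots+k_m=n\\k_i\ge1}}
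[u]_{k_1}\cdots[u]_{k_m},
\end{equation}
where the coefficients of $f$ are bounded over the range of $u$. The
term $m=1$ comes from $Df$ applied to the coefficients of order $n$ of
$u$. The term $m=n$ comes from the Taylor polynomial of degree $n$ of
$f$ composed with $Du$.

There are at most $2^n$ terms in \eqref{faa}, and $\sum k_i^2\le n^2$.
So, if $\log^+[f]_m=o(m^2)$ and $\log^+[u]_k\le ck^2+o(k^2)$ with
$c\ge0$, then $\log^+[f\circ u]_n\le cn^2+o(n^2)$. This gives the
closure properties used in Section~\ref{sec:lower}. The following lemma
is more precise.

\begin{lemma}\label{lem:comp}
Given $q>1$ and $b\ge1$, there is $C$ such that the following holds for
all $R\ge1$, $\Lambda\ge1$ and $n\ge2$. Put $w_k=R^{k-1}q^{k(k-1)/2}$ and
$e_n=n(\Lambda/q)^nw_n$. Assume that $[u]_k\le b\Lambda^kw_k$ for
$1\le k<n$.
\begin{enumerate}
\item[(a)] If $[f]_m\le b^m$ for $m\ge2$, then the terms of \eqref{faa}
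with $m\ge2$ add up to at most $Ce_n$.
\item[(b)] If $[u]_1\le\Lambda$ and $[f]_m\le w_m$ for $2\le m<n$, then
the terms with $2\le m<n$ add up to at most $Ce_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\prod w_{k_i}=R^{1-m}q^{-L}w_n$, where $L=\sum_{i<j}k_ik_j$.
Since $k_ik_j-1\ge(k_i-1)+(k_j-1)$,
\[
L\ge\tfrac12m(m-1)+(m-1)(n-m).
\]

For (a), this gives $L\ge(n-1)+(m-2)(n-1)/2$. There are at most
$n^{m-1}$ choices of $(k_i)$. So the sum is at most
\[
b^4q\,e_n\sum_{m=2}^n\big(b^2nq^{-(n-1)/2}\big)^{m-2}\le Ce_n.
\]

For (b), put $j=\min(m-1,n-m)$, so that $1\le j\le(n-1)/2$. There are at
most $n^j$ choices of $(k_i)$, and at most $j+1$ of the $k_i$ exceed
$1$. Moreover $w_m\prod w_{k_i}\le q^{-j(n-1-j)}w_n$, and
\[
j(n-1-j)\ge(n-2)+(j-1)(n-3)/2.
\]
Each $j$ arises from at most two values of $m$. So the sum is at most
\[
2b^2q^2e_n\sum_{1\le j\le(n-1)/2}\big(bnq^{-(n-3)/2}\big)^{j-1}\le Ce_n.
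\qedhere
\]
\end{proof}

We also use the Hadamard--Kolmogorov inequality \cite{Kol}. On a compact
interval $I$, with sup norms, for $j\ge2$,
\begin{equation}\label{interp}
\|f'\|\le C_{j,I}\big(\|f\|^{1-1/j}\|f^{(j)}\|^{1/j}+\|f\|\big).
\end{equation}

\section{Two Facts about Circle Maps}

Both facts are of a classical type. We include proofs because our maps
may have critical points. All maps are lifts of circle maps of degree
one. The first proof uses Pliss's selection of times \cite{Pli}.

\begin{lemma}\label{lem:closing}
If $\eta$ is $C^2$ and $\chi>0$, then $\chi$ is the supremum of $\log Q$
over the cycles of $\eta$.
\end{lemma}

\begin{proof}
Clearly $\log Q\le\chi$. Fix $0<\delta<\chi/4$ and $C$ with
$\|(\eta^k)'\|\le Ce^{k(\chi+\delta)}$ for all $k\ge0$. For every $m$
there is an orbit $(x_j)$ with $|(\eta^m)'(x_0)|\ge e^{m\chi}$.

The numbers $S_j=\log|(\eta^j)'(x_0)|-j(\chi-\delta)$ satisfy $S_0=0$ and
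$S_m\ge m\delta$, and their increments are bounded above. Call $j\le m$
\emph{good} if $S_j\ge S_i$ for all $i\le j$. The number of good times
tends to infinity with $m$. For a good $j$ and $1\le k\le j$,
\[
|(\eta^k)'(x_{j-k})|\ge e^{k(\chi-\delta)},\qquad
|\eta'(x_{j-k})|\ge C^{-1}e^{-2\delta k}.
\]
The second inequality follows from the first and the upper bound on
$(\eta^{k-1})'$.

Let $I_k$ be the closed interval of radius
$\epsilon e^{-k(\chi-2\delta)}$ centered at $x_{j-k}$. Since
$\chi>4\delta$, we can fix $\epsilon>0$, independent of $m$ and $j$,
such that $\eta'/\eta'(x_{j-k})\in[e^{-\delta},e^\delta]$ on $I_k$ for
$k\ge1$. By induction on $k$, there is an inverse branch of $\eta^k$
that maps $I_0$ into $I_k$, with derivative at most
\[
e^{k\delta}\,|(\eta^k)'(x_{j-k})|^{-1}\le e^{-k(\chi-2\delta)}.
\]

For large $m$, there are good times $i<j$ such that
$e^{-(j-i)(\chi-2\delta)}<1/2$ and $x_i,x_j$ are within $\epsilon/2$ on
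$\T$. Modulo $1$, the inverse branch of $\eta^{j-i}$ is then a
contraction of $I_0$ into itself. Its fixed point lies on a cycle with
$\log Q\ge\chi-2\delta$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $\eta_s$, $s\in[0,1]$, be a continuous family of continuous maps
with $\eta_1\ge\eta_0+c$ for some $c>0$. Then some $\eta_s$ has a
periodic point on $\T$.
\end{lemma}

\begin{proof}
Otherwise, for all integers $j$ and $m\ge1$, the function
$\eta_s^m(x)-x-j$ has a sign independent of $(s,x)$. By compactness it
is bounded away from zero. It follows that all orbits of all the
$\eta_s$ have the same irrational rotation number $\alpha$, and that the
sign is that of $m\alpha-j$.

Choose an integer $N>1/c$, and then $j,m$ with $0<j-m\alpha<1/N$. We
have $\eta_0^{Nm}(0)>Nj-1$. So some point $x$ of this orbit satisfies
$\eta_0^m(x)>x+j-c$.

The maps $\bar\eta_s(x)=\max_{x'\le x}\eta_s(x')$ are nondecreasing.
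They satisfy $\bar\eta_s^m(x)=\max_{x'\le x}\eta_s^m(x')$ and
$\bar\eta_1\ge\bar\eta_0+c$. Hence
$\bar\eta_1^m(x)\ge\bar\eta_0^m(x)+c>x+j$. But
$\eta_1^m(x')<x'+j\le x+j$ for all $x'\le x$, a contradiction.
\end{proof}

\end{document}
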